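\documentclass[reqno,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\wt}{\widetilde}
\newcommand{\hu}{\widehat u}
\newcommand{\wcl}{w_{\mathrm{cl}}}
\newcommand{\Dall}{\Delta_N^{\mathrm{all}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Spectral gap of the quantum spherical Sherrington--Kirkpatrick model}
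\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum spherical Sherrington--Kirkpatrick model describes a particle on a high-dimensional sphere in a random quadratic potential. We find the asymptotics of its spectral gap, in the symmetry sector of the ground state, in both phases and across the transition. The minimum of the gap over all couplings is asymptotic to $c(N\log N)^{-1/3}$, where $c$ is a non-random constant given by a quartic oscillator. The location of the minimum has GOE Tracy--Widom fluctuations. In the glass phase the unrestricted gap is exponentially small in $N^{2/3}$, and we find the limit law of the exponent.
\end{abstract}

\section{Introduction}

The quantum spherical Sherrington--Kirkpatrick (SK) model is the Schr\"odinger operator
\begin{equation}\label{eq:model}
\caH_N(g)=-\frac g2\nabla^2-\frac1{2g}\langle\sigma,M\sigma\rangle,\qquad g>0,
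\end{equation}
on the sphere $\{\sigma\in\R^N:\|\sigma\|^2=N\}$. Here $\nabla^2$ is the Laplace--Beltrami operator and $M$ is a GOE matrix: it is symmetric, and its entries for $i\le j$ are independent centered Gaussians of variance $(1+\delta_{ij})/N$. We denote its eigenvalues by $\lambda_1>\dots>\lambda_N$. The operator $g\caH_N(g)$ is the Hamiltonian of a particle of unit mass with Planck constant $g$. Dividing by $g$ keeps the gap from vanishing trivially as $g\to0$.

The reflections along the eigenvectors of $M$ commute with $\caH_N(g)$ for every $g$. We call the space of functions invariant under all of them the \emph{symmetric sector}. It contains the ground state. In quantum annealing one starts from the ground state and lowers $g$ slowly, and the system never leaves this sector. Let $\Delta_N(g)$ be the difference of the two lowest eigenvalues in the symmetric sector, and let $\Dall(g)$ be the same difference on the whole space. We are interested in the size of these gaps as $N\to\infty$, and above all in $\min_g\Delta_N(g)$, the bottleneck of the annealing path.

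For the SK model with Ising spins in a transverse field, Miller and Huse \cite{MH} predicted mean field critical exponents with logarithmic corrections. Ye, Sachdev and Read \cite{YSR} found the same behavior for quantum rotors. By a scaling argument, Knysh \cite{Kn} deduced that the critical gap should be of order $N^{-1/3}$ up to logarithms. He also argued that much smaller gaps occur inside the glass phase, and analyzed them in a Hopfield model with two patterns. Recent Monte Carlo simulations \cite{BAGP} support a power law at the critical point. In two dimensions, simulations show that the symmetric and the unrestricted gap scale very differently \cite{BGMP}. Rigorous spectral results are available for the quantum random energy model, where the transition is of first order \cite{MW}. We are not aware of a rigorous determination of the minimal gap for any spin glass with SK couplings.

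The classical spherical model was introduced by Kosterlitz, Thouless and Jones \cite{KTJ}, and Baik and Lee \cite{BL} obtained the fluctuations of its free energy. Quantum versions were solved in the physics literature at $N=\infty$, where the constraint may be imposed on average; see \cite{SS,CGS}. That approximation replaces \eqref{eq:model} by independent harmonic oscillators. It misses the minimal gap, which is an anharmonic effect. For fixed $N$, the operator \eqref{eq:model} is the quantum Neumann model. It is integrable and separable \cite{AT,BT}, and its spectrum has been studied by semiclassical, perturbative and numerical methods \cite{Gu,BeT}. Those works do not give estimates that are uniform in $N$.

In this paper we determine the gap of \eqref{eq:model}. Let $\nu$ be the semicircle law on $[-2,2]$ and set
\[
g_c=2\Big(\int\frac{\dd\nu(x)}{\sqrt{2-x}}\Big)^{-1}=\frac{3\pi}4 .
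\]
Let $a_1>a_2>\cdots$ be the joint limit in distribution of the variables $N^{2/3}(\lambda_k-2)$. The law of $a_1$ is the GOE Tracy--Widom distribution $TW_1$.

\begin{thm}\label{thm:phases}
The following hold as $N\to\infty$.
\begin{enumerate}[(i)]
\item In the paramagnetic phase $g>g_c$, we have $\Delta_N(g)\to2\sqrt{\widehat z-2}$ in probability, where $\widehat z>2$ solves $\int(\widehat z-x)^{-1/2}\dd\nu(x)=2/g$.
\item In the glass phase $0<g<g_c$,
\[
N^{1/3}\Delta_N(g)\Rightarrow2\sqrt{a_1-a_2},\qquad
-\frac{\log\Dall(g)}{N^{2/3}}\Rightarrow2\Big(\frac1g-\frac1{g_c}\Big)\sqrt{a_1-a_2}.
\]
\item If $g=g_c+\frac{3\pi}{32}\,b\,N^{-2/3}\log N$ with $b\in\R$ fixed, then
\[
N^{1/3}\Delta_N(g)\Rightarrow
\begin{cases}2\sqrt{b-a_1}&\text{on }\{a_1<b\},\\[2pt]
2\sqrt{\min\{a_1-a_2,\ (a_1-b)/2\}}&\text{on }\{a_1>b\}.\end{cases}
\]
\end{enumerate}
\end{thm}

The limit in (iii) vanishes at $b=a_1$, so the minimal gap lives on a finer scale. To describe it, let $e_0(m)<e_1(m)<\cdots$ be the eigenvalues of the quartic oscillator
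\begin{equation}\label{eq:osc}
-\frac14\frac{\dd^2}{\dd t^2}+mt^2+t^4\quad\text{on }L^2(\R),
\end{equation}
and set $\Lambda(m)=e_2(m)-e_0(m)$. This function is continuous and positive, and by the harmonic approximation it tends to infinity as $m\to\pm\infty$. Let $\Lambda_*=\min_m\Lambda(m)>0$.

\begin{thm}\label{thm:min}
As $N\to\infty$,
\[
(N\log N)^{1/3}\inf_{g>0}\Delta_N(g)\to(6\pi)^{1/3}\Lambda_*\qquad\text{in probability}.
\]
The infimum is attained with probability tending to one, and any minimizer $g_N$ satisfies
\[
\frac{32}{3\pi}\,\frac{N^{2/3}}{\log N}\,(g_N-g_c)\Rightarrow TW_1 .
\]
Moreover, set $g_N^*=2N/\sum_{i\ge2}(\lambda_1-\lambda_i)^{-1/2}$. For each $m\in\R$, in probability,
\[
(N\log N)^{1/3}\Delta_N\Big(g_N^*+\frac{g_c^2\,m}{(6\pi)^{1/3}}\frac{(\log N)^{1/3}}{N^{2/3}}\Big)\to(6\pi)^{1/3}\Lambda(m).
\]
\end{thm}

Thus the depth and the shape of the dip in the gap do not depend on the sample. Its position does, and it fluctuates over a range $(\log N)^{2/3}$ times wider than the dip. The theorem confirms the exponent $1/3$ for the spherical model, gives the logarithmic correction, and shows that the glass phase of this model has no further bottleneck. We make no claim about Ising spins.

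\medskip

The proofs start from a reduction to one complex variable. Put $\theta=N/g$, and let $x$ be the vector $\sigma/\sqrt N$ written in an eigenbasis of $M$. If no $x_i$ vanishes, the function $u\mapsto\sum_ix_i^2/(u-\lambda_i)$ has exactly one zero $\mu_j$ in each interval $I_j=(\lambda_{j+1},\lambda_j)$.

\begin{lem}\label{lem:sep}
Let $M$ be a symmetric matrix with simple eigenvalues. The symmetric sector has a basis of eigenfunctions of $\caH_N(g)$ of the form $\prod_{j=1}^{N-1}\Psi(\mu_j)$ with $\Psi$ entire. The zeros $u_1<u_2<\cdots$ of each such $\Psi$ are real, simple, larger than $\lambda_N$ and different from the $\lambda_i$. They satisfy $u_k\sim(\pi k/\theta)^2$ as $k\to\infty$, and
\begin{equation}\label{eq:bethe}
\frac12\sum_{i=1}^N\frac1{u_k-\lambda_i}+\sum_{l\ne k}\frac2{u_k-u_l}=0\qquad(k\ge1).
\end{equation}
\end{lem}

The product form is known \cite{BT,BeT}, and \eqref{eq:bethe} is an infinite version of the electrostatic problem of Stieltjes \cite{St}. The difficulty is that the energies are of order $N$, while we need their difference to precision $o((N\log N)^{-1/3})$. As in the treatment of the classical model in \cite{KTJ,BL}, we work with an exact random saddle point $z>\lambda_1$, which sticks to $\lambda_1$ in the glass phase. As in \cite{BL}, we control the resulting singular sums by eigenvalue rigidity.

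Two further ingredients are needed. The first is a rigidity estimate for the zeros $u_k$: their counting function differs from an explicit function of $z$ by at most an absolute constant, for every $M$, $N$ and $g$. The second is a contour integral which expresses the gap, a quantity read off at $u=\infty$, through the behavior of $\Psi$ near $\lambda_1$.

\medskip

Section~\ref{sec:general} states results for deterministic matrices. In Section~\ref{sec:examples} we apply them to the GOE and to a ferromagnet. Lemma~\ref{lem:sep} is proved in Section~\ref{sec:sep}, the rigidity of the zeros in Section~\ref{sec:rigid}, and the formula for the gap in Section~\ref{sec:formula}. Sections~\ref{sec:non} and~\ref{sec:crit} treat the non-critical and the critical case, and Section~\ref{sec:tunnel} treats the unrestricted gap. The Appendix contains the estimates on GOE eigenvalues.

\begin{rem}[Notation]
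The letters $C,c$ denote positive constants independent of $N$ that may change between occurrences. In Sections~\ref{sec:rigid} and~\ref{sec:formula} they are absolute. We write $A\asymp B$ if $c\le A/B\le C$, and $A\ll B$ if $A/B\to0$. The arrow $\Rightarrow$ means convergence in distribution.
\end{rem}

\section{General results}\label{sec:general}

\subsection{Definitions and conditions}

For each $N$, let $M$ be a deterministic symmetric matrix with simple eigenvalues, and let $\theta=\theta_N>0$. We write $\Delta$ for the gap of \eqref{eq:model} in the symmetric sector at $g=N/\theta$. Set
\[
d_i=\lambda_1-\lambda_i,\qquad
\theta_*=\frac12\sum_{i\ge2}d_i^{-1/2},\qquad
L=\frac14\sum_{i\ge2}d_i^{-3/2},\qquad
m_N=\frac{\theta_*-\theta}{L^{1/3}} .
\]

\begin{defn}[Saddle point]
Let $z$ be the unique solution in $(\lambda_1,\infty)$ of
\begin{equation}\label{eq:saddle}
\frac12\sum_{i=1}^N(z-\lambda_i)^{-1/2}=\theta .
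\end{equation}
Put $\omega_i=\sqrt{z-\lambda_i}$, $p=1/(4\omega_1)$, and
\[
h(u)=\frac14\sum_{i=1}^N\frac1{\omega_i(u-\lambda_i)}=\frac p{u-\lambda_1}+h_2(u).
\]
The function $h$ decreases from $+\infty$ to $-\infty$ on each $I_j$. Its $N-1$ zeros therefore lie one in each $I_j$. Let $u_*$ be the zero in $I_1$.
\end{defn}

We make only one assumption on the spectrum.

\begin{cond}\label{cond}
We have $Ld_2^{3/2}\to\infty$ as $N\to\infty$.
\end{cond}

\subsection{Results}

\begin{thm}[Non-critical case]\label{thm:non}
Assume Condition~\ref{cond}.
\begin{enumerate}[(i)]
\item If $m_N\to+\infty$, then $\Delta=(2+o(1))\sqrt{z-\lambda_1}$.
\item If $m_N\to-\infty$, then $\Delta=(2+o(1))\sqrt{\lambda_1-u_*}$.
\end{enumerate}
In both cases $L^{1/3}\Delta\to\infty$.
\end{thm}

\begin{thm}[Critical case]\label{thm:crit}
Assume Condition~\ref{cond}. If $m_N\to m\in\R$, then $L^{1/3}\Delta\to\Lambda(m)$.
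\end{thm}

\begin{cor}[Minimal gap]\label{cor:min}
Assume Condition~\ref{cond}. Then $L^{1/3}\inf_{\theta>0}\Delta\to\Lambda_*$. For large $N$ the infimum is attained, and every minimizer is $\theta_*+O(L^{1/3})$.
\end{cor}

\begin{rem}\label{rem:mult}
These results remain true if we assume only $\lambda_1>\lambda_2$ and define the symmetric sector by a fixed eigenbasis. Indeed, for fixed $N$ and $\theta$, all the quantities in the two theorems are continuous in the eigenvalues. The corollary is deduced from the theorems alone.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Gaussian orthogonal ensemble}\label{sec:GOE}

Write $a_k^N=N^{2/3}(\lambda_k-2)$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:GOE}
For the GOE, with errors $o(1)$ that tend to zero in probability,
\[
L=(1+o(1))\frac{N\log N}{6\pi},\qquad
\theta_*=\frac N{g_c}-(a_1^N+o(1))\frac{N^{1/3}\log N}{6\pi},\qquad
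\sum_{i\ge2}d_i^{-5/2}=o(1)\,N^{5/3}\log N .
\]
\end{lem}

By Skorokhod's theorem, we may realize the matrices on one probability space so that the following hold almost surely: the estimates of Lemma~\ref{lem:GOE}, the limits $a_k^N\to a_k$ for $k\le3$, the limit $\lambda_N\to-2$, and the semicircle law. We argue along such a sample sequence, on which constants may depend. Since $Ld_2^{3/2}\asymp\log N$, Condition~\ref{cond} holds.

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
(i) Here $m_N\to+\infty$. The left side of \eqref{eq:saddle} is monotone in $z$, so the semicircle law gives $z\to\widehat z$. Apply Theorem~\ref{thm:non}(i).

(ii) Here $m_N\to-\infty$, and \eqref{eq:saddle} gives $2p\ge\theta-\theta_*\asymp N$. Fix $\epsilon\in(0,1)$. At $u=\lambda_2+\epsilon d_2$ we have $h_2(u)\le L/\epsilon\ll p/d_2$, and so $h(u)<0$. Hence $\lambda_1-u_*=(1+o(1))d_2$, and Theorem~\ref{thm:non}(ii) gives the first limit. The second limit follows from Proposition~\ref{prop:tunnel} below.

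(iii) Now $\theta_*-\theta=(b-a_1+o(1))N^{-2/3}L$, and $a_1\ne b$ almost surely. So $m_N\to\pm\infty$, with the sign of $b-a_1$. Put $t=z-\lambda_1$. If $t=O(N^{-2/3})$, the last estimate of Lemma~\ref{lem:GOE} and \eqref{eq:saddle} give
\[
\theta_*-\theta=(1+o(1))\,tL-\frac1{2\sqrt t},\qquad
h_2(u)=(1+o(1))L\quad\text{on }[\lambda_2+\epsilon d_2,\lambda_1].
\]
Recall that $t$ is monotone in $\theta$. If $a_1<b$, the first relation yields $t=(b-a_1+o(1))N^{-2/3}$. If $a_1>b$, it yields $t=o(N^{-2/3})$ and $2p=(a_1-b+o(1))N^{-2/3}L$. The second relation then shows that $\lambda_1-u_*=(1+o(1))\min\{d_2,p/L\}$. Theorem~\ref{thm:non} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The first assertion follows from Corollary~\ref{cor:min} and Lemma~\ref{lem:GOE}. Since $L^{1/3}\ll N^{1/3}\log N$, the same results give
\[
g_N=\frac N{\theta_*+O(L^{1/3})}=g_c+(a_1+o(1))\frac{g_c^2}{6\pi}\frac{\log N}{N^{2/3}},
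\]
and $g_c^2/(6\pi)=3\pi/32$. Finally $g_N^*=N/\theta_*$, so $m_N\to m$ in the last assertion, and Theorem~\ref{thm:crit} applies.
\end{proof}

\subsection{Ferromagnet on a torus}

Let $M$ be the adjacency matrix of the $D$-dimensional discrete torus with $N$ sites, where $D\ge3$. Then $d_2\asymp N^{-2/D}$. Comparing the sum $L$ with an integral, we find $L\sim N\log N/(24\pi^2)$ for $D=3$ and $L\asymp N$ for $D\ge4$. Condition~\ref{cond} holds in both cases. By Remark~\ref{rem:mult}, the critical gap is again $L^{-1/3}\Lambda(m)$. For this model, this justifies the reduction to a quartic zero mode proposed by Br\'ezin and Zinn-Justin \cite{BZ}.

\section{Separation of variables}\label{sec:sep}

Adding a constant to $M$ does not change the gaps. \emph{From now on, except in the Appendix, we assume that $\lambda_1=0$.} Thus $z=\omega_1^2$ and $I_1=(-d_2,0)$. On the unit sphere we have $\caH_N(g)=H/(2\theta)$, where
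\[
H=-\nabla^2-\theta^2\sum_i\lambda_ix_i^2 .
\]
If $E_0<E_1$ are the two lowest eigenvalues of $H$ in the symmetric sector, then $\Delta=(E_1-E_0)/(2\theta)$.

Set $A(u)=\prod_i(u-\lambda_i)$ and $P=A'/(2A)$. The map $x\mapsto\mu$ is a diffeomorphism from the open positive orthant of the sphere onto $\prod_jI_j$. Its inverse is given by $x_i^2=\prod_j(\lambda_i-\mu_j)/A'(\lambda_i)$. With $J_{ik}=x_i\partial_k-x_k\partial_i$ and $b_i=(u-\lambda_i)^{-1}$, define
\[
\caI(u)=\sum_{i<k}b_ib_kJ_{ik}^2+\theta^2\sum_ib_ix_i^2=\frac{\theta^2}u-\frac H{u^2}+O(u^{-3}).
\]
The residues of $\caI$ at its simple poles $\lambda_i$ are the quantum Uhlenbeck operators. They are symmetric, and they commute with each other and with the reflections \cite{AT,BT}. Hence each parity sector has a basis of smooth \emph{joint eigenfunctions} $\psi$, for which $\caI(u)\psi=4Q(u)\psi$ with
\begin{equation}\label{eq:Q}
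Q(u)=\sum_i\frac{f_i}{u-\lambda_i}=\frac{\theta^2}{4u}-\frac E{4u^2}+O(u^{-3}).
\end{equation}
Here the $f_i$ are real and $E$ is the eigenvalue of $H$.

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Expanding the squares,
\[
\sum_{i<k}b_ib_kJ_{ik}^2=\Big(\sum_ib_ix_i^2\Big)\sum_kb_k\partial_k^2-\sum_{i,k}b_ib_kx_ix_k\partial_i\partial_k+\sum_ib_i^2x_i\partial_i-2P(u)\sum_ib_ix_i\partial_i .
\]
At $u=\mu_j$ we have $\sum_ib_ix_i^2=0$ and $\sum_ib_ix_i\partial_i=2\partial_{\mu_j}$. The two middle terms add up to $-4\partial_{\mu_j}^2$. Therefore
\begin{equation}\label{eq:sklyanin}
(\caI(u)\psi)(x)\big|_{u=\mu_j}=-4\big(\partial_{\mu_j}^2+P(\mu_j)\partial_{\mu_j}\big)\psi .
\end{equation}
So a joint eigenfunction solves, in each variable $\mu_j$, the equation
\begin{equation}\label{eq:ode}
\Psi''+P\Psi'+Q\Psi=0 .
\end{equation}

Each $\lambda_i$ is a regular singular point of \eqref{eq:ode} with exponents $0$ and $1/2$. As $\mu_j$ approaches an endpoint $\lambda_i$ of $I_j$, the coordinate $x_i$ vanishes like $|\mu_j-\lambda_i|^{1/2}$. Hence a function that is even in $x_i$ has exponent $0$ there, and an odd one has exponent $1/2$. In the symmetric sector, the solution that is analytic at $\lambda_1$ is therefore analytic at $\lambda_2$, then at $\lambda_3$, and so on. It is an entire function $\Psi$, it does not vanish at any $\lambda_i$, and $\psi$ is a multiple of $\prod_j\Psi(\mu_j)$. We normalize $\Psi(0)=1$.

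The function $F(t)=\Psi(t^2)$ solves
\[
F''+\Big(\frac{N-1}t+O(t^{-3})\Big)F'+\big(\theta^2+O(t^{-2})\big)F=0 .
\]
By the theory of irregular singular points \cite[Chapter~7]{Ol}, there is a complex number $B\ne0$ such that
\[
F(t)=t^{-(N-1)/2}\big(Be^{\ii\theta t}(1+o(1))+\bar Be^{-\ii\theta t}(1+o(1))\big)\qquad(t\to\infty,\ \re t\ge0).
\]
By Rouch\'e's theorem and symmetry, all but finitely many zeros of $\Psi$ are real, and the $k$-th is asymptotic to $(\pi k/\theta)^2$. The zeros are simple because they are regular points of \eqref{eq:ode}. Since $\Psi$ has order $1/2$, we have $\Psi(u)=\prod_k(1-u/u_k)$. Evaluating \eqref{eq:ode} at $u_k$ gives \eqref{eq:bethe}.

If there were non-real zeros, then at one with maximal imaginary part the left side of \eqref{eq:bethe} would have negative imaginary part. So all zeros are real. If $u_1<\lambda_N$, all terms of \eqref{eq:bethe} with $k=1$ would be negative. So $u_1>\lambda_N$.
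\end{proof}

To each such $\Psi$ we attach
\[
w(u)=-\frac{\Psi'(u)}{\Psi(u)}=\sum_k\frac1{u_k-u},\qquad\varphi=\frac P2-w .
\]
Then \eqref{eq:ode} becomes
\begin{equation}\label{eq:riccati}
\varphi'+\varphi^2=\frac{P'}2+\frac{P^2}4-Q .
\end{equation}
For two joint eigenfunctions with the same $\theta$, subtraction gives
\begin{equation}\label{eq:diff}
\wt Q-Q=(\wt\varphi+\varphi)(\wt w-w)+(\wt w-w)' .
\end{equation}

The ground state is simple and positive, so it is a joint eigenfunction. Its function $\Psi_0$ has only positive zeros, and it is continuous in $\theta$. We need one more state.

\begin{lem}\label{lem:branch}
There is a joint eigenfunction, continuous in $\theta$, whose function $\Psi_1$ has exactly one negative zero. This zero lies in $I_1$.
\end{lem}

\begin{proof}
First let $\theta=0$, and let $u_0$ be the zero of $P$ in $I_1$. The function $\Psi(u)=1-u/u_0$ solves \eqref{eq:ode} with $Q=-P/(u-u_0)$. The function $\psi=\prod_j\Psi(\mu_j)$ is a multiple of $\sum_ix_i^2/(u_0-\lambda_i)$, so it is smooth. The polynomials $A(u)\caI(u)\psi$ and $4A(u)Q(u)\psi$ in $u$ have degree at most $N-2$. By \eqref{eq:sklyanin} they agree at the $N-1$ points $\mu_j$. So $\psi$ is a joint eigenfunction.

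The eigenvalues and eigenprojections of $H$ can be chosen analytic in $\theta\in\R$ \cite[Theorem~VII.3.9]{Ka}. On the range of each projection, the residues of $\caI$ act as commuting symmetric matrices that are analytic in $\theta$. Diagonalizing them successively \cite[Section~II.6]{Ka}, we obtain an analytic basis of joint eigenfunctions. A joint eigenfunction is determined by $Q$ up to a factor, so one member of this basis starts at $\psi$. Along it, $\Psi$ varies continuously, locally uniformly in $u$. Its zeros are simple and avoid the $\lambda_i$. Hence the number of zeros in each $I_j$ is constant.
\end{proof}

From now on, $u_1<u_2<\cdots$ are the zeros of $\Psi_0$, and $\hu_0<0<\hu_1<\cdots$ are the zeros of $\Psi_1$. By Hurwitz's theorem each of them is continuous in $\theta>0$. The subscripts $0$ and $1$ on $w$, $\varphi$ and $Q$ refer to these two states.

\section{Rigidity of the zeros}\label{sec:rigid}

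For an increasing sequence $\alpha=(\alpha_k)_{k\ge1}$ of quadratic growth, define the force on its $k$-th point by
\[
F_k(\alpha)=P(\alpha_k)+\sum_{l\ne k}\frac2{\alpha_k-\alpha_l}.
\]
Equation \eqref{eq:bethe} says that all forces on the zeros vanish. The following maximum principle is our basic tool.

\begin{lem}\label{lem:comp}
Let $\alpha_k-\beta_k\to-\infty$. Suppose that whenever $\alpha_k>\beta_k$, the interval $[\beta_k,\alpha_k]$ contains no $\lambda_i$ and $F_k(\alpha)\ge0\ge F_k(\beta)$. Then $\alpha_k\le\beta_k$ for all $k$.
\end{lem}

\begin{proof}
Otherwise $\alpha_k-\beta_k$ has a positive maximum at some $k$. For $l\ne k$ we then have $\alpha_k-\alpha_l\ge\beta_k-\beta_l$. The two sides have the same sign, so $(\alpha_k-\alpha_l)^{-1}\le(\beta_k-\beta_l)^{-1}$. Also $P(\alpha_k)<P(\beta_k)$. Hence $F_k(\alpha)<F_k(\beta)$, a contradiction.
\end{proof}

In each application below, both sequences are asymptotic to $(\pi k/\theta)^2$, and one of them consists of zeros of $\Psi_0$ or $\Psi_1$. The assumption $\alpha_k-\beta_k\to-\infty$ is then not needed. Indeed, we take these zeros at a nearby value $\theta'$, with $\theta'>\theta$ if they form $\alpha$ and $\theta'<\theta$ if they form $\beta$. Equation \eqref{eq:bethe} does not contain $\theta$, so the lemma applies. We then let $\theta'\to\theta$.

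\begin{cor}\label{cor:interlace}
We have $\hu_0<u_1\le\hu_1\le u_2\le\hu_2\le\cdots$, and the energy of $\Psi_1$ is $E_1$.
\end{cor}

\begin{proof}
Removing $\hu_0$ makes the forces on the other $\hu_k$ negative. So the choice $\alpha_k=u_k$, $\beta_k=\hu_k$ gives $u_k\le\hu_k$. The choice $\alpha_k=\hu_{k-1}$, $\beta_k=u_k$ gives $\hu_{k-1}\le u_k$.

Let $\wt\Psi$ belong to a joint eigenfunction of energy $E_1$. By Courant's theorem for the Neumann problem on the orthant, this eigenfunction has two nodal domains there. In the coordinates $\mu$, the number of nodal domains is $\prod_j(1+n_j)$, where $n_j$ counts the zeros of $\wt\Psi$ in $I_j$. So the zeros of $\wt\Psi$ are $\wt u_0<0<\wt u_1<\cdots$. If $\wt u_0>\hu_0$, then both lie in $I_1$. Lemma~\ref{lem:comp} therefore gives $\wt u_k\le\hu_k$ for all $k\ge0$.

For $u<\lambda_N$ it follows that
\[
D(u):=\wt w(u)-w_1(u)=\sum_k\int_{\wt u_k}^{\hu_k}\frac{\dd y}{(y-u)^2}\ge0,\qquad D'(u)\le\frac{2D(u)}{\lambda_N-u}.
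\]
As $u\to-\infty$ we have $\wt\varphi+\varphi_1\sim-\theta|u|^{-1/2}$. So \eqref{eq:diff} shows that $\wt Q\le Q_1$ near $-\infty$. By \eqref{eq:Q}, the energy of $\Psi_1$ is at most $E_1$. It exceeds $E_0$, so it equals $E_1$.
\end{proof}

We next define the classical locations of the zeros. Let $\tau(t)=t-\arctan t$ and
\[
n(y)=\frac1{2\pi}\sum_{i=1}^N\tau\Big(\frac{\sqrt y}{\omega_i}\Big)\quad(y\ge0),\qquad n(y)=0\quad(y<0).
\]
Then $\pi n'(y)=\sqrt y\,h(z+y)$ for $y>0$. Checking term by term, we find
\begin{equation}\label{eq:nreg}
\frac12\le\frac{yn'(y)}{n(y)}\le\frac32,\qquad y|n''(y)|+y^2|n'''(y)|\le Cn'(y).
\end{equation}
Let $s(j)$, $j\ge0$, be the inverse function of $n$, and put $s_k=s(k)$. By \eqref{eq:saddle}, $s_k\sim(\pi k/\theta)^2$. The term $i=1$ in $n$, and the inequality $\tau(t)\le t^3/3$, give
\begin{equation}\label{eq:s1}
s_1\le Cz,\qquad\sum_i\omega_i^{-3}\ge6\pi s_1^{-3/2}.
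\end{equation}
Write $v=v(u)=\sqrt{z-u}$, with the principal branch. An elementary integration shows that
\begin{equation}\label{eq:wcl}
\wcl(u):=\int_0^\infty\frac{\dd n(y)}{z+y-u}=\frac14\sum_i\frac1{\omega_i(\omega_i+v)},\qquad\frac P2-\wcl=vh .
\end{equation}

\begin{lem}\label{lem:force}
The sequence $\gamma_k=z+s_k$ satisfies $|F_k(\gamma)|\le C_0/s_k$ for all $k$, with an absolute constant $C_0$.
\end{lem}

\begin{proof}
On $(z,\infty)$ the boundary values of $vh$ are purely imaginary. So \eqref{eq:wcl} gives
\[
P(\gamma_k)+2\,\mathrm{p.v.}\!\int_0^\infty\kappa(j)\,\dd j=0,\qquad\kappa(j)=\frac1{s_k-s(j)} .
\]
We must compare this integral with $\sum_{l\ne k}\kappa(l)$. By \eqref{eq:nreg}, $s'\asymp s/j$, $|s''|\le Cs/j^2$ and $|s'''|\le Cs/j^3$. On $[0,k/2]$ and on $[3k/2,\infty)$, the function $\kappa$ is monotone and bounded by $C/s_k$. There the sum and the integral differ by $O(1/s_k)$.

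On $[k/2,3k/2]$ write $s_k-s(j)=(k-j)/a(j)$, where $1/a(j)=\int_0^1s'(k+t(j-k))\,\dd t$. Then $|a'|\le C/s_k$ and $|a''|\le C/(ks_k)$. We have
\[
\kappa(j)=\frac{a(k)}{k-j}-\int_0^1a'(k+t(j-k))\,\dd t .
\]
The first term is odd about $k$, so it contributes to neither the sum nor the integral. The second has supremum and total variation $O(1/s_k)$. This proves the lemma.
\end{proof}

\begin{prop}\label{prop:rigid}
There are absolute constants $C$ and $C_1$ such that $u_1\ge z-C_1s_1$ and
\[
\big|\#\{k:u_k\le z+y\}-n(y)\big|\le C\qquad(y\in\R).
\]
Consequently,
\begin{equation}\label{eq:locallaw}
|\varphi_0(u)-vh(u)|=|w_0(u)-\wcl(u)|\le\frac C{\dist(u,[z-C_1s_1,\infty))}.
\end{equation}
\end{prop}

\begin{proof}
Let $\ell$ be a large absolute integer. For an upper barrier take $\beta_k=\gamma_{k+\ell}$. Each of the $\ell$ deleted points exerted a force of at least $2/s_{k+\ell}$ on $\beta_k$. So $F_k(\beta)\le(C_0-2\ell)/s_{k+\ell}\le0$, and Lemma~\ref{lem:comp} gives $u_k\le\gamma_{k+\ell}$.

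For a lower barrier we add $\ell$ points. Put $\varrho=\ell^{5/6}s_1$ and
\[
\alpha_j=z-\varrho\,(2-j/\ell)\quad(1\le j\le\ell),\qquad\alpha_{\ell+k}=\gamma_k\quad(k\ge1).
\]
For large $\ell$,
\[
F_{\ell+k}(\alpha)\ge-\frac{C_0}{s_k}+\frac{2\ell}{s_k+2\varrho}\ge\frac1{s_k}\Big(\frac{2\ell}{1+2\ell^{5/6}}-C_0\Big)\ge0 .
\]
For $j\le\ell$ we need the force only when $\alpha_j>u_j$, and then $0<\alpha_j\le z-\varrho$. By monotonicity, $\sum_k(\gamma_k-\alpha_j)^{-1}\le\wcl(\alpha_j)$. By \eqref{eq:s1}, $h(\alpha_j)\ge\frac14\sum_i\omega_i^{-3}\ge\frac{3\pi}2s_1^{-3/2}$. Using \eqref{eq:wcl}, we obtain for large $\ell$
\[
F_j(\alpha)\ge2vh(\alpha_j)-\frac{2\ell(1+\log\ell)}\varrho\ge\frac{3\pi\ell^{5/4}-2\ell(1+\log\ell)}\varrho\ge0 .
\]
Lemma~\ref{lem:comp} gives $u_k\ge\alpha_k$. The two barriers prove the first two claims, with $C_1=2\ell^{5/6}$.

Finally, $w_0-\wcl$ is the integral of the difference of the two counting functions against $(z+y-u)^{-2}\dd y$. This gives \eqref{eq:locallaw}.
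\end{proof}

\section{A formula for the gap}\label{sec:formula}

Let $\delta Q=Q_1-Q_0$, and let $\delta f$ be its residue at $0$. By \eqref{eq:Q}, the gap is determined by $\delta Q$ at infinity. In this section we transport this information to the edge of the spectrum.

\begin{defn}
A radius $r>0$ is \emph{admissible} if $|h(u)|\ge\frac12h(z+r)$ on the circle $|u-z|=r$, and one of the following holds:
\begin{enumerate}[(A)]
\item $\hu_0$ and $u_*$ are both at most $z-2r$;
\item $\hu_0$ and $u_*$ are both at least $z-r/10$, and $\lambda_2<z-r$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:formula}
There is an absolute constant $C$ such that, for every admissible $r$ with $n(r)\ge C$,
\[
\Delta\Big(1+O\Big(\frac1{n(r)}\Big)\Big)=
\begin{cases}2\sqrt{z-\hu_0}&\text{in case (A)},\\[2pt]-\delta f/h_2(u_*)&\text{in case (B)}.\end{cases}
\]
The implied constant is absolute.
\end{prop}

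\begin{proof}
We construct one analytic function from the zeros, on the left of a contour, and another from $\delta Q$, on the right. We show that they nearly agree on the contour, and deduce that both are nearly constant.

\emph{Step 1: positivity.} Let $R=-\Psi_1/\Psi_0$. By Corollary~\ref{cor:interlace}, the zeros and poles of $R$ interlace, and $-R$ maps the upper half-plane to itself. The partial fraction expansion of such functions \cite[Lecture~27]{Le} gives $R=(\hu_0-u)T$ and $R'=-S$, where
\[
T(u)=c_0+\sum_{k\ge1}\frac{c_k}{(u_k-\hu_0)(u_k-u)},\qquad S(u)=c_0+\sum_{k\ge1}\frac{c_k}{(u_k-u)^2},\qquad c_k\ge0 .
\]
Since $w_1-w_0=S/R$, equation \eqref{eq:diff} reads
\begin{equation}\label{eq:dQ}
\delta Q=\frac{S'+2\varphi_0S}{(\hu_0-u)T}.
\end{equation}

Let $\Omega=\{u:\re u\le z,\ |u-z|\ge r\}$, and let $\Gamma$ be its boundary. For $u\in\Omega$ put $\rho=|u-z|$ and $u^\flat=z-2\rho$. Since $n(r)$ is large, \eqref{eq:nreg} gives $C_1s_1\le r/10$, and so $u_k\ge z-r/10$ for all $k$. Hence $|u_k-u|\asymp u_k-u^\flat\ge\rho$. Moreover, the numbers $u_k-u$ and $1$ lie in a common sector of opening $2\pi/3$. It follows that
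\begin{equation}\label{eq:harnack}
|S(u)|+\rho|S'(u)|\le CS(u^\flat),\qquad|T(u)|\asymp T(u^\flat)\qquad(u\in\Omega).
\end{equation}

\emph{Step 2: the jump.} Let $u_\circ=\hu_0$ in case (A) and $u_\circ=u_*$ in case (B). Define
\[
G(u)=\frac{u_\circ-u}{\hu_0-u}\cdot\frac{2vS(u)}{T(u)},\qquad\wt G(u)=\frac{(u_\circ-u)\,\delta Q(u)}{h(u)} .
\]
The first factor in $G$ has modulus $\asymp1$ on $\Omega$. So $G$ is analytic on $\Omega$ and positive on $\Omega\cap\R$. By \eqref{eq:harnack}, $|G(u)|\le CG(u^\flat)$. For real $u\in\Omega$ we also have $G(u^\flat)\le CG(u)$, because $S(u^\flat)\le S(u)$.

The poles of $\delta Q$ are cancelled by those of $h$. The only possible zero of $h$ in the closure of $\Omega^c$ is $u_*$, in case (B), and it is cancelled by $u_\circ-u$. So $\wt G$ is analytic on the closure of $\Omega^c$. Since $h(u)\sim\theta/(2u)$ at infinity, \eqref{eq:Q} gives $\wt G(\infty)=(E_1-E_0)/(2\theta)=\Delta$.

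By \eqref{eq:dQ},
\[
\wt G-G=\frac{u_\circ-u}{\hu_0-u}\cdot\frac{S'+2(\varphi_0-vh)S}{hT}.
\]
Now \eqref{eq:locallaw} gives $|\varphi_0-vh|\le C/\rho$ on $\Omega$, and \eqref{eq:nreg} gives $\rho^{3/2}h(z+\rho)\asymp n(\rho)$. Together with \eqref{eq:harnack}, this shows that
\begin{equation}\label{eq:jump}
|\wt G(u)-G(u)|\le\frac{CG(u^\flat)}{n(\rho)}
\end{equation}
at every $u\in\Omega$ where $|h(u)|\ge\frac12h(z+\rho)$. This inequality for $h$ holds on the circular part of $\Gamma$ by admissibility. It holds on the two vertical rays, because there the terms of $h$ lie in one quadrant. For fixed $N$, it also holds for all sufficiently large $|u|$.

\emph{Step 3: the Cauchy integral.} Let $u\to-\infty$ along the real axis in \eqref{eq:jump}. Since $G(u^\flat)\le CG(u)$, we get $G(u)\to\Delta$. So $G_*:=\sup_{u\le z-2r}G(u)$ is finite. By \eqref{eq:jump} again, $G\to\Delta$ uniformly at infinity in $\Omega$.

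Let $\mathcal G$ equal $G$ on $\Omega$ and $\wt G$ on $\Omega^c$. Apply Cauchy's formula to the parts of $\Omega$ and $\Omega^c$ inside a large disc, and add the results. In the limit we obtain, for $u\notin\Gamma$,
\[
\mathcal G(u)=\Delta+\frac1{2\pi\ii}\int_\Gamma\frac{\wt G(\xi)-G(\xi)}{\xi-u}\,\dd\xi ,
\]
where $\Gamma$ is oriented as the boundary of $\Omega^c$. Suppose that $u\le z-2r$ or $|u-z|\le r/2$. Then $|\xi-u|\ge|\xi-z|/2$ on $\Gamma$. By \eqref{eq:nreg}, $n(\rho)\ge n(r)\sqrt{\rho/r}$ for $\rho\ge r$. Therefore
\[
|\mathcal G(u)-\Delta|\le CG_*\int_\Gamma\frac{|\dd\xi|}{|\xi-z|\,n(|\xi-z|)}\le\frac{CG_*}{n(r)} .
\]
Taking the supremum over $u\le z-2r$, we find $G_*\le2\Delta$ once $n(r)$ is large. So $\mathcal G(u)=\Delta(1+O(1/n(r)))$ at all these points.

In case (A) take $u=\hu_0$. There $S=T$, and so $G(\hu_0)=2\sqrt{z-\hu_0}$. In case (B) take $u=0$, which is allowed because $z\le r/10$. There $\wt G(0)=u_*\delta f/p=-\delta f/h_2(u_*)$, since $h(u_*)=0$.
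\end{proof}

To apply the proposition we need to locate $\hu_0$.

\begin{lem}\label{lem:locate}
There is an absolute constant $C_2$ with the following property. Let $u\in I_1$ and $z-u\ge2C_1s_1$. If $(z-u)^{3/2}h(u)>C_2$, then $\hu_0>u$. If $(z-u)^{3/2}h(u)<-C_2$, then $\hu_0<u$.
\end{lem}

\begin{proof}
The function $\chi(u)=P(u)/2-\sum_{k\ge1}(\hu_k-u)^{-1}$ is decreasing on $I_1$, and $\chi(\hu_0)=0$ by \eqref{eq:bethe}. By interlacing, $0\le\chi-\varphi_0\le(u_1-u)^{-1}$. So Proposition~\ref{prop:rigid} gives $|\chi-vh|\le C_2/(z-u)$.
\end{proof}

\section{Non-critical case}\label{sec:non}

Put $\eta=L^{-2/3}$ and $\zeta=z/\eta$. Condition~\ref{cond} says that $\eta\ll d_2$. If $z+|u|\ll d_2$, expanding each term gives
\begin{equation}\label{eq:local}
h_2(u)=(1+o(1))L,\qquad\theta_*-\theta=(1+o(1))\,zL-\frac1{2\sqrt z}.
\end{equation}
In particular, if $\zeta$ stays in a compact subset of $(0,\infty)$, then
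\begin{equation}\label{eq:mzeta}
m_N=\zeta-\frac1{2\sqrt\zeta}+o(1).
\end{equation}
For each $N$, the quantity $m_N$ is an increasing function of $z$. Hence the cases $m_N\to+\infty$, $m_N\to-\infty$ and $m_N\to m$ correspond to $\zeta\to\infty$, $\zeta\to0$ and $\zeta\to\zeta_0$, where $\zeta_0-1/(2\sqrt{\zeta_0})=m$.

\begin{proof}[Proof of Theorem~\ref{thm:non}]
(i) Let $B(z)=\sum_i(z/(z+d_i))^{3/2}$. This is an increasing function, and $B(K\eta)\ge(4+o(1))K^{3/2}$ for every fixed $K$. Since $\zeta\to\infty$, we have $B(z)\to\infty$. Hence $n(z/2)\asymp B(z)\to\infty$ and $s_1\ll z$.

Fix $\epsilon>0$. If $u=-\epsilon z$ lies in $I_1$, then $h_2(u)\ge\frac14\sum_{i\ge2}\omega_i^{-3}$, and so
\[
4z^{3/2}h(u)\ge B(z)-1-\epsilon^{-1}\to\infty .
\]
Lemma~\ref{lem:locate} then gives $\hu_0>-\epsilon z$. If $-\epsilon z\notin I_1$, this bound is trivial. So $|\hu_0|\ll z$.

The radius $r=z/2$ is admissible of type (A), since $\re(u-\lambda_i)^{-1}\ge(\omega_i^2+r)^{-1}$ on the circle. Proposition~\ref{prop:formula} gives $\Delta=(2+o(1))\sqrt z$, and $\sqrt z\gg\sqrt\eta=L^{-1/3}$.

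(ii) Now $\zeta\to0$. For fixed $K$, at $u=-K\eta$ we have $p/|u|=L/(4K\sqrt\zeta)\gg L$. By \eqref{eq:local}, $h(u)<0$. So $|u_*|\gg\eta\gg z$.

Fix $\epsilon\in(0,1)$. The function $h_2$ is decreasing on $(\lambda_2,\infty)$, and $h_2(u_*)=p/|u_*|$. Hence
\[
h((1-\epsilon)u_*)\le-\frac{\epsilon p}{|u_*|},\qquad h((1+\epsilon)u_*)\ge\frac{\epsilon p}{2|u_*|},
\]
the latter provided that $(1+\epsilon)u_*\in I_1$. We have $4p|u_*|^{1/2}=(|u_*|/z)^{1/2}\to\infty$ and $s_1\le Cz$. So Lemma~\ref{lem:locate} gives $\hu_0=(1+o(1))u_*$.

Take $r=(z|u_*|)^{1/2}$, so that $z\ll r\ll|u_*|$. On the circle $|u-z|=r$ we have $|h_2(u)|\le h_2(u_*)\ll p/r$, and so $|h(u)|=(1+o(1))p/r$. Thus $r$ is admissible of type (A). Also $n(r)\ge\tau(\sqrt{r/z})/(2\pi)\to\infty$. Proposition~\ref{prop:formula} gives $\Delta=(2+o(1))|u_*|^{1/2}\gg L^{-1/3}$.
\end{proof}

\section{Critical case}\label{sec:crit}

In this section $m_N\to m$ and $\zeta\to\zeta_0\in(0,\infty)$, and constants may depend on $m$. By \eqref{eq:local},
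\begin{equation}\label{eq:hhat}
\widehat h(y):=\eta^{3/2}h(\eta y)=1+\frac1{4\sqrt{\zeta_0}\,y}+o(1),
\end{equation}
locally uniformly in $y\ne0$. We also have $s_1\le C\eta$. Lemma~\ref{lem:locate} at $u=-K\eta$, with $K$ a large constant, shows that $\hu_0>-K\eta$. By \eqref{eq:hhat}, also $u_*>-K\eta$.

Take $r=(\eta d_2)^{1/2}$, so that $\eta\ll r\ll d_2$. On the circle $|u-z|=r$ we have $h=(1+o(1))L$. So $r$ is admissible of type (B), and $n(r)\asymp r^{3/2}L\to\infty$. Proposition~\ref{prop:formula} gives
\begin{equation}\label{eq:gapres}
\Delta=-(1+o(1))\,\frac{\delta f}L .
\end{equation}

It remains to compute $\delta f$. For $a=0,1$ put $\phi_a(y)=\eta\varphi_a(\eta y)$. By \eqref{eq:riccati},
\begin{equation}\label{eq:resc}
\phi_a'+\phi_a^2=-\frac3{16y^2}+\frac{\varepsilon_a}y+V_a(y),\qquad\varepsilon_1-\varepsilon_0=-\eta\,\delta f,
\end{equation}
where $\varepsilon_a$ is real and $V_a$ is analytic in the disc $|y|<d_2/\eta$.

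\begin{lem}\label{lem:limit}
The numbers $\varepsilon_a$ are bounded, and $V_a(y)\to m-y$ locally uniformly in $y\in\mathbb C$.
\end{lem}

\begin{proof}
By interlacing, $w_1-w_0$ is the integral of $(\xi-u)^{-2}\dd\xi$ over a subset of $[\hu_0,\infty)$. Together with \eqref{eq:locallaw}, this gives for both states
\begin{equation}\label{eq:phi}
\phi_a(y)=\sqrt{\zeta-y}\;\widehat h(y)+O\Big(\frac1{\dist(y,[-C,\infty))}\Big).
\end{equation}
The error term is analytic off the half-line, so its derivative is $O(\dist^{-2})$.

Fix a large $\rho$. On the circle $|y|=\rho$, equations \eqref{eq:mzeta} and \eqref{eq:hhat} give $(\zeta-y)\widehat h^2=m-y+O(1/\rho)+o(1)$. Hence, for large $N$ and with $C$ independent of $\rho$,
\[
|\phi_a'+\phi_a^2-m+y|\le\frac{C\rho^{3/2}}{|\im y|^2}\qquad(|y|=\rho).
\]
The function
\[
W(y)=y^2(\phi_a'+\phi_a^2-m+y)=-\tfrac3{16}+\varepsilon_ay+y^2(V_a(y)-m+y)
\]
is analytic in $|y|\le\rho$. On the circle, $|1-y^2/\rho^2|=2|\im y|/\rho$. The maximum principle applied to $(1-y^2/\rho^2)^2W(y)$ gives $|W|\le C\rho^{3/2}$ for $|y|\le\rho/2$. By Cauchy's estimates, $|\varepsilon_a|\le C\rho^{1/2}$, and $|V_a(y)-m+y|\le C\rho^{-1/2}$ for $|y|\le\rho/4$. A single choice of $\rho$ proves the first claim. Letting $N\to\infty$ and then $\rho\to\infty$ proves the second.
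\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
For real $t$ with $\eta t^2<d_2$, set
\[
Y_a(t)=\Psi_a(-\eta t^2)\prod_{i\ge2}\Big(1-\frac{\eta t^2}{d_i}\Big)^{1/4}.
\]
Then $Y_a$ is even, $Y_a(0)=1$, and $Y_a'/Y_a=-2t\phi_a(-t^2)-1/(2t)$. Substituting in \eqref{eq:resc}, we get
\[
-\tfrac14Y_a''+t^2V_a(-t^2)Y_a=\varepsilon_aY_a .
\]
Pass to a subsequence along which $\varepsilon_a\to\varepsilon_a^\infty$. By Lemma~\ref{lem:limit}, $Y_a$ converges locally in $C^1$ to a nonzero even solution $Y_a^\infty$ of
\[
-\tfrac14Y''+(mt^2+t^4)Y=\varepsilon_a^\infty Y .
\]
By \eqref{eq:phi} there is $t_0$ such that, for each $t\ge t_0$, we have $Y_a'(t)/Y_a(t)\le-t^2$ for large $N$. So $|Y_a^\infty|$ decays rapidly, and $Y_a^\infty$ is an eigenfunction of \eqref{eq:osc}.

The function $Y_0$ has no zeros. The function $Y_1$ has exactly one positive zero, and it is at most $\sqrt K$. The zeros of $Y_a^\infty$ are simple and nonzero. Hence $Y_0^\infty$ has no real zeros and $Y_1^\infty$ has exactly two. By Sturm's oscillation theorem, $\varepsilon_0^\infty=e_0(m)$ and $\varepsilon_1^\infty=e_2(m)$.

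These limits do not depend on the subsequence. Since $\eta L=L^{1/3}$, equations \eqref{eq:gapres} and \eqref{eq:resc} give $L^{1/3}\Delta=(1+o(1))(\varepsilon_1-\varepsilon_0)\to\Lambda(m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Every sequence $\theta_N$ has a subsequence along which $m_N$ converges in $[-\infty,\infty]$. So Theorems~\ref{thm:non} and~\ref{thm:crit} give $\liminf L^{1/3}\inf_\theta\Delta\ge\Lambda_*$. Conversely, $\theta_*\ge2Ld_2\gg L^{1/3}$. We may therefore take $\theta=\theta_*-mL^{1/3}$ with $\Lambda(m)=\Lambda_*$, which gives the matching upper bound.

By Theorem~\ref{thm:non} and a diagonal argument, there is $K$ such that, for large $N$, we have $L^{1/3}\Delta>\Lambda_*+1$ whenever $|m_N|>K$. Since $\Delta$ is continuous in $\theta$, the remaining claims follow.
\end{proof}

\section{Tunnel splitting}\label{sec:tunnel}

We return to the sample sequence of Section~\ref{sec:GOE}, shifted so that $\lambda_1=0$, and we fix $g<g_c$. Then $d_2$ and $d_3-d_2$ are of order $N^{-2/3}$, and $d_N\le5$. Also $\theta-\theta_*=N(g^{-1}-g_c^{-1}+o(1))$. By \eqref{eq:saddle} and \eqref{eq:local}, $z\asymp N^{-2}$ and $1/(2\omega_1)=\theta-\theta_*+o(1)$.

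\begin{prop}\label{prop:tunnel}
We have $\log\Dall(g)=-2(\theta-\theta_*)\sqrt{d_2}+O(\log N)$.
\end{prop}

\begin{proof}
\emph{Step 1: the lowest odd state.} Let $E^{(i)}$ be the lowest eigenvalue of $H$ on the orthant with a Dirichlet condition on $\{x_i=0\}$ and Neumann conditions on the other faces. Every parity sector that is odd in $x_i$ has energy at least $E^{(i)}$.

We claim that $E^{(1)}\le E^{(i)}$. Let $\psi\ge0$ attain $E^{(i)}$, and let $\psi^\sharp$ be $\psi$ with $x_1$ and $x_i$ exchanged. Replace $\psi$ by $\max(\psi,\psi^\sharp)$ on $\{x_1\ge x_i\}$ and by $\min(\psi,\psi^\sharp)$ elsewhere. This polarization \cite{BS} preserves the norm and the Dirichlet integral. It does not increase the potential energy, because $\lambda_1>\lambda_i$. The new function vanishes on $\{x_1=0\}$, which proves the claim. Thus, with $\delta E=E^{(1)}-E_0>0$,
\[
\Dall=\min\{\Delta,\ \delta E/(2\theta)\}.
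\]
Since $\Delta\asymp N^{-1/3}$, it suffices to prove the stated estimate for $\log\delta E$.

\emph{Step 2: a Hardy problem.} The eigenvalue $E^{(1)}$ is simple in its sector, with an eigenfunction that is positive in the orthant. By Section~\ref{sec:sep}, it comes from a solution $\Psi_{\rm o}$ of \eqref{eq:ode}, with some $Q_{\rm o}$, which is positive on $[\lambda_N,0)$. This solution has exponent $1/2$ at $0$ and exponent $0$ at the other $\lambda_i$. Put $R=\Psi_{\rm o}/\Psi_0$ and $\Phi=|A|^{1/4}\Psi_0$. Then
\[
-(\Phi^2R')'=(Q_{\rm o}-Q_0)\,\Phi^2R,
\]
and $\Phi^2R'$ vanishes at $\lambda_2,\dots,\lambda_N$. So $Q_{\rm o}-Q_0$ has a zero $r_j$ in each $I_j$ with $j\ge2$. By \eqref{eq:Q}, $A(Q_{\rm o}-Q_0)$ is a polynomial of degree $N-2$ with leading coefficient $-\delta E/4$. Hence on $I_1$ we have $Q_{\rm o}-Q_0=q\,\delta E/4$, where
\[
q(u)=\frac1{|u|(u+d_2)}\prod_{j=2}^{N-1}\frac{u-r_j}{u-\lambda_{j+1}},\qquad
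\frac1{|u|(u+d_N)}\le q(u)\le\frac1{|u|(u+d_2)} .
\]
Integrating twice, we get
\[
R(u)=\frac{\delta E}4\int_u^0\Phi^{-2}(u')\int_{\lambda_2}^{u'}q\Phi^2R\,\dd u''\,\dd u' .
\]
In particular $R$ is decreasing on $I_1$. Evaluating at $u=\lambda_2/2$ and at $u=\lambda_2$, we obtain bounds of Muckenhoupt type \cite{Mu}:
\begin{equation}\label{eq:hardy}
\int_{\lambda_2}^{\lambda_2/2}q\Phi^2\int_{\lambda_2/2}^0\Phi^{-2}\ \le\ \frac4{\delta E}\ \le\iint_{\lambda_2<u''<u'<0}q(u'')\frac{\Phi^2(u'')}{\Phi^2(u')}\,\dd u''\,\dd u' .
\end{equation}

\emph{Step 3: the weight.} On $I_1$ write $\Phi^2$ as a constant times $\sqrt{|u|(u+d_2)}\,e^{2\Theta(u)}$, with $\Theta(0)=0$. Since $\Phi'/\Phi=\varphi_0$, equation \eqref{eq:wcl} gives
\[
\Theta'=-\frac1{4\omega_1(\omega_1+v)}-\frac1{4\omega_2(\omega_2+v)}+\frac v4\sum_{i\ge3}\frac1{\omega_i(u+d_i)}+(\wcl-w_0).
\]
The first term contributes $\sqrt{|u|}/(2\omega_1)+O(\log N)$ to $\Theta(u)$. The second contributes $O(1)$. The third contributes at most $Cd_2^{3/2}Ld_3/(d_3-d_2)=O(\log N)$ in absolute value.

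By \eqref{eq:locallaw} and \eqref{eq:s1}, the fourth term is $O(1/|u|)$ for $|u|\ge Cz$. For $|u|\le Cz$ we bound its two parts separately. First, $0\le\wcl\le\frac14\sum_i\omega_i^{-2}\le\theta^2$. Second, \eqref{eq:ode} shows that the residues of $Q_0$ are the positive numbers $w_0(\lambda_i)/2$, and their sum is $\theta^2/4$. So $0\le w_0(u)\le w_0(0)\le\theta^2/2$. Since $z\theta^2=O(1)$, we conclude that
\[
\Theta(u)=(\theta-\theta_*)\sqrt{|u|}+O(\log N)\qquad\text{uniformly on }I_1 .
\]

The right side of \eqref{eq:hardy} is therefore at most $N^C\exp(2(\theta-\theta_*)\sqrt{d_2})$, because $\int_{I_1}(|u|(u+d_2))^{-1/2}\dd u=\pi$. On the left side, restrict the two integrals to the intervals of length $N^{-2}$ next to $\lambda_2$ and to $0$. This gives the lower bound $N^{-C}\exp(2(\theta-\theta_*)\sqrt{d_2})$ and completes the proof.
\end{proof}

\appendix
\section{Appendix}

Here we prove Lemma~\ref{lem:GOE}. We use two known facts about the GOE. First, for each fixed $j$, the vector $(a_1^N,\dots,a_j^N)$ converges in distribution to $(a_1,\dots,a_j)$, and almost surely $a_1>a_2>\cdots\to-\infty$ \cite{RRV}.

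Second, define $x_k$ by $\nu([x_k,2])=k/N$. Put $\widehat k=\min\{k,N-k\}$ and $k_0=\lceil30\log N\rceil$. Dallaporta \cite{Da} showed that
\begin{equation}\label{eq:dall}
\E|\lambda_k-x_k|^2\le CN^{-4/3}\,\widehat k^{-2/3}\log\widehat k\qquad\text{for }\widehat k>k_0 .
\end{equation}
This is the second moment bound by which Theorems~1 and~3 of \cite{Da} are proved; the real case is treated in Section~3 there.

\begin{proof}[Proof of Lemma~\ref{lem:GOE}]
All errors below are understood in probability. Put
\[
\delta_k=N^{2/3}d_k,\qquad c_k=N^{2/3}(2-x_k),\qquad\epsilon_k=N^{2/3}(x_k-\lambda_k),
\]
so that $\delta_k=c_k+a_1^N+\epsilon_k$. We have $c_k\asymp k^{2/3}$, and $c_k^{3/2}=\frac{3\pi}2k\,(1+O((k/N)^{2/3}))$ for $k\le N/2$.

Let $s\in\{\frac12,\frac32,\frac52\}$. For each fixed $j$,
\[
\sum_{k=2}^{k_0}\delta_k^{-s}\le j\delta_2^{-s}+k_0\delta_j^{-s}.
\]
Letting $N\to\infty$ and then $j\to\infty$, we see that this sum is $o(\log N)$. The terms with $k\ge N-k_0$ contribute $o(1)$, since $d_k\ge1$ for them with probability tending to one.

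Let $\sum'$ denote the sum over $\widehat k>k_0$. By \eqref{eq:dall},
\[
{\sum}'\p(|\epsilon_k|>c_k/4)\to0,\qquad{\sum}'c_k^{-3/2}\E|\epsilon_k|\le C,\qquad{\sum}'c_k^{-5/2}\E\epsilon_k^2\to0 .
\]
Also $|a_1^N|\le c_{k_0}/4$ with probability tending to one. So we may assume that $\delta_k\asymp c_k$ in $\sum'$ and use Taylor's formula. Since $\sum'c_k^{-3/2}=\frac2{3\pi}\log N+O(\log\log N)$, we obtain
\begin{gather*}
{\sum}'\delta_k^{-5/2}=o(1),\qquad{\sum}'\delta_k^{-3/2}=\Big(\frac2{3\pi}+o(1)\Big)\log N,\\
{\sum}'\delta_k^{-1/2}={\sum}'c_k^{-1/2}-\Big(\frac{a_1^N}{3\pi}+o(1)\Big)\log N .
\end{gather*}
By monotonicity of the integrand,
\[
{\sum}'c_k^{-1/2}=N^{2/3}\int\frac{\dd\nu(x)}{\sqrt{2-x}}+O(k_0^{2/3})=\frac{2N^{2/3}}{g_c}+o(\log N).
\]
The lemma follows, because $4L=N\sum_{k\ge2}\delta_k^{-3/2}$ and $2\theta_*=N^{1/3}\sum_{k\ge2}\delta_k^{-1/2}$.
\end{proof}

\end{document}
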